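\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Kk}{\mathcal K}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Rectifying Delone sets in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a Delone set in a Heisenberg group $\HH^n$ is bi-Lipschitz
equivalent to a lattice. We prove that this holds whenever its density in large
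balls converges at a polynomial rate. In particular it holds for every linearly
repetitive set, which answers for these groups a question of Beckus, Hartnick and
Pogorzelski. For even $n$ no slower rate is sufficient, so the summability
criterion of Burago and Kleiner fails.
\end{abstract}
\maketitle

\section{Introduction}
The atoms of a crystal or a quasicrystal are usually modelled by a Delone set,
that is, a uniformly discrete and relatively dense set. Such a set is called
\emph{rectifiable} if it is bi-Lipschitz equivalent to a lattice. Answering a
question of Furstenberg and Gromov, Burago and Kleiner \cite{BK98} and McMullen
\cite{McM} found non-rectifiable Delone sets in $\R^d$, $d\ge2$. In the other
direction, let $\disc(r)$ be the largest deviation of the density at scale $r$
from its limit. A Delone set in $\R^d$ is rectifiable as soon as
\[\sum_j\disc(2^j)<\infty\]
(see \cite{BK02} for $d=2$ and \cite{ACG13} for all $d$; densities are taken there
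in cubes). This covers all linearly repetitive sets \cite{LP,ACG13}. We refer to
\cite{SS} for a survey.

Delone sets have since been studied in nilpotent Lie groups. Dymarz, Kelly, Li and
Lukyanenko \cite{DKLL} constructed non-rectifiable ones, and Beckus, Hartnick and
Pogorzelski \cite{BHP} constructed aperiodic linearly repetitive ones. This leaves
two questions:
\begin{enumerate}
\item is every linearly repetitive Delone set rectifiable?
\item which rates of decay of $\disc(r)$ force rectifiability?
\end{enumerate}
The first is stated as open in the introduction of \cite{BHP}. For the second, the
only sufficient conditions we know of are those of \cite{DKLL}. They give a
bijection with a lattice that moves points by a bounded distance, which is a much
stronger conclusion, and the authors point out that they could not treat
bi-Lipschitz equivalence in the same way. The Euclidean proofs prescribe the
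Jacobian of a homeomorphism, and this step already breaks down in the Heisenberg
groups $\HH^n$. Smooth bi-Lipschitz maps of $\HH^n$ are contact maps, and to first
order a contact map redistributes volume only along the cosets of the centre.

In this paper we answer the first question in the affirmative for every $\HH^n$.
More generally, we show that the condition
\[(*)\qquad \disc(r)=O(r^{-a})\quad\text{for some }a>0\]
implies rectifiability. For even $n$ we also answer the second question: no rate
slower than $(*)$ is sufficient. Precise statements are in the next section, and
substitution and cut-and-project examples are in the last one.

The proofs use several known techniques. Estimating a discrepancy level by level,
each level being charged to a boundary term, is the method of \cite{Lac} and, for
hierarchical tilings, of \cite{ACG11}; Lemma \ref{reg} and the sum \eqref{tele} are
continuous forms of it. Lemma \ref{count} adapts an argument of \cite{LP}. Our maps
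are built from Kor\'anyi--Reimann flows \cite{KR}, by an iteration with quadratic
corrections and laminates as in convex integration \cite{Nash,MS}. The obstruction
uses pullbacks of forms by mollified maps, as in \cite{KMX}, and a commutator
estimate of the kind found in \cite{CET}.

\section{Definitions and Main result}
\subsection{Definitions}
Let $\omega=\sum dx_j\wedge dy_j$ on $\R^{2n}$. The Heisenberg group $\HH=\HH^n$
consists of the points $q=(v,z)$, with $v=(x,y)\in\R^{2n}$ and $z\in\R$, under the
law
\[(v,z)(v',z')=(v+v',z+z'+\tfrac12\omega(v,v')).\]
The left-invariant fields $X_j=\partial_{x_j}-\frac12y_j\partial_z$,
$Y_j=\partial_{y_j}+\frac12x_j\partial_z$ and $Z=\partial_z$ satisfy $[X_j,Y_j]=Z$.
The $X_j,Y_j$ span the \emph{horizontal} distribution, which is the kernel of
$\alpha=dz-\frac12\omega(v,dv)$. Declaring them orthonormal defines the
Carnot--Carath\'eodory distance $d$, with balls $B(q,r)$. The dilations
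$(v,z)\mapsto(rv,r^2z)$ are automorphisms that multiply $d$ by $r$. Lebesgue
measure $\mu$ is a Haar measure. We write $U^+$ for the $1$-neighbourhood of a set
$U$.

Let $\Dd\subset\HH$ be a Delone set. It is \emph{rectifiable} if there is a
bi-Lipschitz bijection from $\Dd$ to a lattice of $\HH$. It is \emph{linearly
repetitive} if there is $L\geq1$ such that, for all $r\ge1$ and $q,q'\in\HH$, some
$q''\in B(q',Lr)$ satisfies $q''^{-1}\Dd\cap B(0,r)=q^{-1}\Dd\cap B(0,r)$. Neither
notion changes if $d$ is replaced by the Kor\'anyi distance or by a left-invariant
Riemannian one. Given $\nu>0$, put
\[\disc(r)=\sup_{q\in\HH}\Bigl|\frac{\#(\Dd\cap B(q,r))}{\mu(B(q,r))}-\nu\Bigr|.\]

We shall use the \emph{Laczkovich--Whyte criterion} \cite[Section 3.2]{DKLL}: two
Delone sets in $\HH$ admit a bijection moving points by a bounded distance if and
only if their numbers of points in $U$ differ by at most $C\mu((\partial U)^+)$,
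for some $C$ and all bounded measurable $U$.

\subsection{Main result}
\begin{teo}\label{main}
\begin{enumerate}[(i)]
\item Let $n\ge1$. If a Delone set in $\HH^n$ is linearly repetitive, or satisfies
$(*)$ for some $\nu>0$, then it is rectifiable.
\item Let $n$ be even. Let $\varpi:[1,\infty)\to(0,1]$ decrease to $0$, with
$r\varpi(r)$ non-decreasing, and suppose that $\varpi(r)$ is not $O(r^{-a})$ for
any $a>0$. Then $\HH^n$ contains a non-rectifiable Delone set with
$\disc(r)=O(\varpi(r))$.
\end{enumerate}
\end{teo}

\begin{remark}
The choice $\varpi(r)=(2+\log r)^{-2}$ shows that $\sum_j\disc(2^j)<\infty$ does
not imply rectifiability for even $n$. We do not know whether (ii) holds for odd
$n$.
\end{remark}
\begin{remark}
By dilations and the Laczkovich--Whyte criterion, all lattices of $\HH^n$ are
bi-Lipschitz equivalent, so the choice of lattice plays no role. This can fail in
other nilpotent groups \cite{Bur}, about which we make no claim.
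\end{remark}

\section{The tools}
\subsection{Averages and fluxes}
We identify horizontal fields with maps $\Phi=(\Phi^X,\Phi^Y):\HH\to\R^{2n}$, so
that $\dv\Phi=\sum X_j\Phi^X_j+Y_j\Phi_j^Y$. We write $\nabla f=(X_jf,Y_jf)_j$, and
$\nabla^jf$ for the list of all horizontal derivatives of order $j$. Note that
$Zf$ is controlled by $\nabla^2f$.

For a test function $\psi$, let $\psi_r(v,z)=r^{-2n-2}\psi(v/r,z/r^2)$. In the
convolution $f*\psi(q)=\int f(q')\psi(q'^{-1}q)\,dq'$, left-invariant derivatives
fall on $\psi$. Fix an even test function $\phi\ge0$ of integral one, supported in
$B(0,1)$ and positive on the closure of $B(0,1/2)$.

A test function of integral zero is the divergence of a compactly supported smooth
field. This field can be taken horizontal, because $Zf=X_1Y_1f-Y_1X_1f$. In
particular there is such a horizontal field $\Psi$ with
\begin{equation}\label{Psi}
\partial_r\phi_r=\dv\Psi_r .
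\end{equation}

\begin{lem}\label{count}
Let $\Dd$ be as in Theorem \ref{main}(i), with counting measure $\mu_\Dd$. There
are $\nu>0$ and $a\in(0,1]$ such that $|(\mu_\Dd-\nu)*\psi_r|\le C_\psi r^{-a}$ for
every test function $\psi$ and all $r\ge1$.
\end{lem}
\begin{proof}
It is enough to find $a'>0$ and, for each $t\ge2$, a probability density $\sigma$
supported in $B(0,t)$ with $|\mu_\Dd*\sigma-\nu|\le Ct^{-a'}$. Indeed, for
$t=2\sqrt r$ the function $\psi_r-\sigma*\psi_r$ is $O(r^{-2n-2-1/2})$ and is
supported in $B(0,Cr)$, so that
$|(\mu_\Dd-\nu)*\psi_r|\le C(r^{-a'/2}+r^{-1/2})$. Under $(*)$ we take $\sigma$
uniform on the ball.

If $\Dd$ is linearly repetitive, let $R=8L$ and
$f_k=\mu_\Dd*\phi_1*\phi_R*\dots*\phi_{R^k}$. The intervals $[\inf f_k,\sup f_k]$
are nested, $f_k(q)$ depends only on $q^{-1}\Dd\cap B(0,2R^k)$, and
$|\nabla f_k|\le CR^{-k}\osc f_{k-1}$. Suppose that
$\osc f_k\ge\frac12\osc f_{k-1}$. By repetitivity, every ball of radius $R^{k+1}/4$
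contains a point where $f_k\le\inf f_k+\frac14\osc f_k$. On a ball of radius $cR^k$
around that point, $f_k\le\sup f_k-\frac12\osc f_k$. Hence
$\sup f_{k+1}\le\sup f_k-c'\osc f_k$, with $c'\in(0,\frac12]$ independent of $k$.
So in every case $\osc f_{k+1}\le(1-c')\osc f_{k-1}$, and $f_k$ converges
geometrically to a constant $\nu$. This constant is positive because $\Dd$ is
relatively dense.
\end{proof}

Fix $b=a/4$ and an integer $m\ge22/b$. Let $\Lambda$ be a large parameter, and put
\[\vt=\Lambda^{-2/m}.\]
The letters $C,C_j$ denote constants independent of $\Lambda$, of the scales and of
the point. We write $f\lesssim g$ for $f\le C(\log\Lambda)^Cg$, and $o(1)$ refers
to $\Lambda\to\infty$. Constants in conclusions depend on those in hypotheses.

A positive function $h$ is \emph{slow at scale $s$} if $h(q)\le2h(q')$ whenever
$d(q,q')\le s$. For such $h$ we use two classes of smooth functions.
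\begin{itemize}
\item $f\in\Ss_s(h)$ means that $|\nabla^jf|\lesssim hs^{-j}$ for each $j\ge0$, with
constants depending on $j$.
\item $E\in\Nn_s(h)$ means that $E=\dv\Phi+Z\psi$, with $\Phi$ horizontal and
\[|E|\lesssim h,\qquad|\Phi|\lesssim hs,\qquad|\psi|\lesssim hs^2.\]
We call $(\Phi,\psi)$ a \emph{flux} for $E$, and say that a set \emph{carries} $E$
if the flux vanishes outside it.
\end{itemize}
In formulas, these symbols stand for unspecified members of the classes.

\begin{lem}\label{reg}
Let $h$ be slow at scale $w$, let $\Lambda^{-C}w\le s\le w$, and let
$E\in\Nn_w(h)$. Then $E=\dv\Phi+\Nn_s(h)$, with $|\Phi|\lesssim hw$ and
$\nabla\Phi\in\Ss_s(h)$. Both $\Phi$ and the flux of the remainder are horizontal,
and vanish outside the $Cw$-neighbourhood of a set carrying $E$.
\end{lem}
\begin{proof}
By \eqref{Psi},
\[E=E*\phi_w-\dv\int_s^wE*\Psi_r\,dr-\dv\int_0^sE*\Psi_r\,dr .\]
The last term, with its sign, equals $E-E*\phi_s$, so it is in $\Nn_s(h)$. The
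middle integral obeys the bounds for $\Phi$, since $E*\Psi_r\in\Ss_r(h)$. In
$E*\phi_w$ we integrate by parts, which moves the derivatives from the flux of $E$
onto $\phi_w$. The resulting kernels have integral zero, so they are horizontal
divergences. Thus $E*\phi_w$ is the divergence of a horizontal field in
$\Ss_w(hw)$.
\end{proof}

\subsection{Contact flows}
A diffeomorphism $G$ of $\HH$ is \emph{contact} if $G^*\alpha=\lambda\alpha$ with
$\lambda>0$. Let $DG$ be the matrix of its differential on horizontal vectors,
$|DG|$ its Hilbert--Schmidt norm, and $J(\xi,\xi')=(\xi',-\xi)$. Then
$DG^TJ\,DG=\lambda J$ and $\Jac G=\lambda^{n+1}$. Densities are pulled back by
$G^*\vr=(\vr\circ G)\Jac G$, and for horizontal $\Phi$ we have
\begin{equation}\label{pull}
G^*(\dv\Phi)=\dv\bigl(\Jac G\,DG^{-1}(\Phi\circ G)\bigr).
\end{equation}
A function $p$ defines the field $V_p=pZ+J\nabla p$, whose Lie derivative sends
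$\alpha$ to $(Zp)\alpha$. Its flow is therefore contact. Since
$\dv J\nabla f=nZf$, we have
\begin{equation}\label{div}
\dv(fV_p)=(n+1)Z(fp)-\dv(pJ\nabla f).
\end{equation}

Let $G$ be contact and $\vr$ a smooth density. We say that $(G,\vr)$ is
\emph{$(s,h)$-regular} if $|DG|\le C$, $|\vr-1|\lesssim\vt$, and
\[s|\nabla DG|\lesssim1,\qquad s^2|Z\,DG|+s|\nabla\vr|+s^2|Z\vr|\lesssim h .\]
A $(w,h)$-regular pair is $(s,hs/w)$-regular for every $s\le w$.

\begin{lem}\label{flow}
Let $\beta\le1$ and $h,h_*\le\vt$ be slow at scale $s$, and let $(G,\vr)$ be
$(s,h)$-regular. Suppose that $|\nabla^jp|\le C_j\beta s^{2-j}$ for $j\geq0$ and
that $Zp\in\Ss_s(h_*)$. The time-one map $g$ of $V_p$ satisfies:
\begin{enumerate}[(a)]
\item $d(q,g(q))\le Cs$ and $|Dg-I-D(J\nabla p)|\le C\beta^2$;
\item $(G\circ g,g^*\vr)$ is $(s,h+h_*)$-regular, and $|g^*\vr-\vr|\lesssim h+h_*$;
\item $\dv((Zp)V_p)\in\Nn_s(\beta h_*)$, and
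\[g^*\vr-\vr=(n+1)Z(\vr p)+\tfrac{n+1}2\dv((Zp)V_p)
+\Nn_s\bigl(\beta h+\beta(\beta+\vt)h_*\bigr);\]
\item if $p=\dv\Theta$, with $\Theta$ horizontal and
$|\nabla^j\Theta|\le C_j\beta s^{3-j}$, then
$Z(\vr p)=\dv(\vr Z\Theta)+\Nn_s(\beta h)$.
\end{enumerate}
The remainders are carried by $\supp p$ in (c) and by $\supp\Theta$ in (d).
\end{lem}
\begin{proof}
After a dilation, $s=1$. Let $g_t$ be the flow and $v_t=v\circ g_t$. Then
$\dot v_t=(J\nabla p)\circ g_t$, the factor of $g_t$ is
$\lambda_t=\exp\int_0^tZp\circ g_\tau\,d\tau$, and
\[\nabla(f\circ g_t)=Dg_t^T(\nabla f\circ g_t),\qquad
Z(f\circ g_t)=\lambda_t(Zf\circ g_t)+(\nabla f\circ g_t)\cdot Zv_t .\]
Differentiating the equation for $v_t$ and using Gronwall's inequality, we obtain
(a), together with $|\nabla^2v_t|\le C$ and $|Zv_t|+|\nabla Zv_t|\lesssim h_*$. The
chain rule now gives (b).

Put $[f]=|f|+|\nabla f|+|Zf|$. If $[f]\lesssim h'$, then
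$\dv(fV_p)=V_pf+(n+1)fZp$ is in $\Nn_1(\beta h')$. This proves the first claim of
(c). For the second, write $g_t^*\vr=\vr+t(n+1)Zp+r_t$, where
\[r_t=(\vr\circ g_t-\vr)\lambda_t^{n+1}+(\vr-1)(\lambda_t^{n+1}-1)
+\bigl(\lambda_t^{n+1}-1-t(n+1)Zp\bigr).\]
Since $V_pZp$ and $(Zp)^2$ are in $\Ss_1(\beta h_*)$, these three terms give
$[r_t]\lesssim h+\vt h_*+\beta h_*$. Now
$g^*\vr-\vr=\int_0^1\dv((g_t^*\vr)V_p)\,dt$. It remains to apply \eqref{div} with
$f=\vr$, and to note that
$\dv(pJ\nabla\vr)=\nabla p\cdot J\nabla\vr+npZ\vr$ is in $\Nn_1(\beta h)$.

Finally, (d) follows from
\[Z(\vr p)-\dv(\vr Z\Theta)=pZ\vr-\nabla\vr\cdot Z\Theta
=\dv((Z\vr)\Theta)-Z(\Theta\cdot\nabla\vr).\qedhere\]
\end{proof}

\subsection{Turning a flux}
The quadratic term in Lemma \ref{flow}(c) moves volume horizontally. We use it to
cancel the $Y$-components of a flux, at the cost of creating $X$-components.

Given $w$ and $h$, a \emph{cutoff} is a function $\eta$ with
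$|\nabla^j\eta|\le C_jw^{-j}$ and $Z\eta\in\Ss_w(hw^{-2})$. It \emph{covers} $U$ if
$\eta=1$ within distance $C_*w$ of $U$, where $C_*$ is a large constant depending
only on $n$ and $\phi$.

\begin{lem}\label{turn}
Let $h\le\vt^4$ be slow at scale $w$, and let $s=\vt w$. Let $(G,\vr)$ be
$(w,\vt^{-2}h)$-regular, let $E\in\Nn_w(h)$, and let $\eta$ be a cutoff covering a
set that carries $E$. There is a contact map $g$, with $d(q,g(q))\le Cs$ and
$|Dg-I|\le C\vt$, such that $(G\circ g,g^*\vr)$ is $(s,\vt^{-2}h)$-regular and
\begin{equation}\label{turned}
E+g^*\vr-\vr=\dv\Xi+\Nn_s(h),
\end{equation}
where $\Xi$ is horizontal, $\Xi^Y=0$, $|\Xi|\lesssim\vt^{-2}hw$ and
$|\dv\Xi|\lesssim\vt^{-2}h$. Outside $\supp\eta$, the map $g$ is the identity and
all fluxes vanish.
\end{lem}
\begin{proof}
We write $\equiv$ for equality up to terms allowed on the right of \eqref{turned}.
By Lemma \ref{reg}, $E\equiv\sum_jY_j\Phi_j$ with $|\Phi_j|\lesssim hw$ and
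$\nabla\Phi_j\in\Ss_s(h)$.

Around the vertical line through $c\in s\Z^{2n}$, we use the coordinates $(x,y,t)$
defined by $q=(c,0)(sx,sy,t)$. In them, $sX_i=\partial_{x_i}-\frac12s^2y_iZ$. Take a
smooth $\chi$, supported in $(-1,1)^n$, such that the integer translates of
$\chi^2$ sum to one. With $\Phi_{c,j}(t)=\Phi_j(c,t)$, we have
\begin{equation}\label{freeze}
\Phi_j=\sum_c\Phi_{c,j}(t)\chi(x)^2\chi(y)^2+\Ss_s(hs).
\end{equation}

Choose $n2^n$ disjoint cubes in $(0,1)^n$, one for each $j$ and each class modulo
$2$ of the $y$-part of $c/s$. In a cube with index $j$, choose test functions
$F_1,F_2$ such that $f_i=\partial_jF_i$ satisfy
\[\int f_1\,\partial_lf_2\,dx=\delta_{jl}\qquad(1\le l\le n).\]
For instance, let $F_2$ be a suitably normalized product of functions of one
variable, and let $F_1=\partial_jF_2$. Define a phase $\varphi=\varphi_{c,j}(t)$
and a field $\Theta_{c,j}$ by
\[\tfrac{n+1}2\vt^2s^3\varphi'=-\Phi_{c,j},\qquad
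\Theta_{c,j}=\vt s^3\chi(y)\bigl(F_1(x)\cos\varphi+F_2(x)\sin\varphi\bigr)X_j .\]
The fields $\Theta_{c,j}$ have disjoint supports. For bounded $(x,y)$,
\begin{equation}\label{phase}
s^2\varphi'\in\Ss_s(\vt^{-3}h)\subset\Ss_s(\vt),\qquad
s^2Z\Phi_{c,j}\in\Ss_s(hs).
\end{equation}

Let $\Theta=\eta\sum\Theta_{c,j}$ and $p=\dv\Theta$. Note that $\eta=1$ near the
points of $\supp\Theta_{c,j}$ where $\varphi'\neq0$. Lemma \ref{flow} applies with
$(\beta,h,h_*)$ replaced by $(\vt,\vt^{-1}h,\vt^{-2}h)$. It gives a map $g_0$, and
its remainders are in $\Nn_s(h)$. The field $\vr Z\Theta$ has only $X$-components,
and $\dv(\vr Z\Theta)\equiv0$. The $X$-components of $pJ\nabla Zp$ are in
$\Ss_s(hw)$, so they too may be dropped. By \eqref{div},
\begin{equation}\label{second}
g_0^*\vr-\vr\equiv\tfrac{n+1}2\sum_lY_l(pX_lZp)+\tfrac{(n+1)^2}2Z(pZp).
\end{equation}
Expand $pX_lZp$. By \eqref{phase}, a term containing $\varphi'$ twice, a higher
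derivative of $\varphi$, or $Z\eta$, is in $\Ss_s(hs)$. Hence
\begin{equation}\label{drift}
\tfrac{n+1}2pX_lZp=-\sum_{c,j}\Phi_{c,j}\,\chi(y)^2K_l(x,\varphi)+\Ss_s(hs),
\end{equation}
where
$K_l=(f_1\cos\varphi+f_2\sin\varphi)\,\partial_l(f_2\cos\varphi-f_1\sin\varphi)$.

For every value of $\varphi$ we have $\int K_l\,dx=\delta_{jl}$. So we can write
$\delta_{jl}\chi(x)^2-K_l=\sum_i\partial_{x_i}K_{il}$, where $K_{il}(x,\varphi)$ is
smooth, compactly supported in $x$ and periodic in $\varphi$. Put
$\psi_{il}=\sum_{c,j}s\,\Phi_{c,j}\chi(y)^2K_{il}$. By \eqref{phase}, the functions
$\psi_{il}$ and $pZp$ are in $\Ss_s(hws)$, and their $Z$-derivatives are in
$\Ss_s(h)$. Combining \eqref{freeze}, \eqref{second} and \eqref{drift}, we get
\[E+g_0^*\vr-\vr\equiv\sum_{i,l}Y_lX_i\psi_{il}+\tfrac{(n+1)^2}2Z(pZp).\]
Since $Y_lX_i=X_iY_l-\delta_{il}Z$ and $X_iY_l\psi_{il}\equiv0$, the right side is
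$\equiv Z\psi$ for some $\psi\in\Ss_s(hws)$ with $Z\psi\in\Ss_s(h)$.

To remove this term, apply Lemma \ref{flow} to $(G\circ g_0,g_0^*\vr)$, with the
function $-\psi/(n+1)$ and with $(\beta,h,h_*)$ replaced by $(\vt^2,\vt^{-2}h,h)$.
This adds $-Z(\psi\,g_0^*\vr)+\Nn_s(h)$. What is left is $Z((1-g_0^*\vr)\psi)$,
which is in $\Nn_s(h)$ because $\vt hws=hs^2$. We take for $g$ the composition of
the two flows.
\end{proof}

We now use two \emph{frames}. The first is $(X_j,Y_j)$, and the second is
\[X_j'=\Lambda^{-1}Y_j,\qquad Y_j'=-\Lambda X_j .\]
They differ by an automorphism preserving $Z$, $\alpha$ and $\mu$. So everything
above holds in the second frame, with its own distance and the same constants. The
lengths of a horizontal vector in the two frames differ by a factor at most
$\Lambda$. The important point is that a vector with only $X$-components in either
frame is exactly $\Lambda$ times shorter in the other.

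\begin{prop}\label{block}
Let $h\le\Lambda^{-6}$ be slow at scale $w$ in both frames, and let
$s=\Lambda^{-m-1}w$. For $i=1,2$, let $(G_i,\vr_i)$ be $(w,h)$-regular in frame
$i$. Let $E\in\Nn_w(h)$ in frame $1$. Let $\eta_1,\dots,\eta_{m^2}$ be cutoffs in
both frames, the first covering a set that carries $E$ and each of the others
covering the support of its predecessor. Then there are contact maps $g_1,g_2$,
equal to the identity outside $\supp\eta_{m^2}$, such that
\[E+(g_1^*\vr_1-\vr_1)-(g_2^*\vr_2-\vr_2)\in\Nn_s(\Lambda^6h),\]
with the same flux in both frames. In frame $i$, we have $d(q,g_i(q))\le w$,
$Dg_i=I+o(1)$ and $|g_i^*\vr_i-\vr_i|\lesssim\Lambda^4h$, and the pair
$(G_i\circ g_i,g_i^*\vr_i)$ is $(s,\Lambda^4h)$-regular.
\end{prop}
\begin{proof}
Put $s_j=\Lambda^{-j}w$ and $h_j=\vt^{-2j}h$, so that $h_m=\Lambda^4h\le\vt^4$. We
perform rounds $j=0,\dots,m-1$. Even rounds use the first pair and the first frame.
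Odd rounds use the second pair and the second frame, and are applied to the
negative of the error.

Suppose that at the start of round $j$ the error is in $\Nn_{s_j}(h_j)$ and the
active pair is $(s_j,h_j)$-regular, in the active frame. Apply Lemma \ref{turn} $m$
times, each time with the next cutoff and to the last term of \eqref{turned} from
the previous application. The final scale is $\vt^ms_j=s_{j+2}$. The active pair
becomes $(s_{j+2},h_{j+1})$-regular, which is enough for round $j+2$. The error
becomes $\dv\Xi+\Nn_{s_{j+2}}(h_j)$, with $\Xi^Y=0$, $|\Xi|\lesssim h_{j+1}s_j$ and
$|\dv\Xi|\lesssim h_{j+1}$. In the other frame both terms are in
$\Nn_{s_{j+1}}(h_{j+1})$, so the next round can start.

After the last round, the horizontal flux is $\lesssim\Lambda h_ms_m=\Lambda^6hs$
in both frames. The other claims follow from Lemmas \ref{flow} and \ref{turn},
which were used a bounded number of times.
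\end{proof}

\subsection{Lowering the distortion}
Proposition \ref{block} will be used an unbounded number of times, so the
derivatives of the maps could accumulate. The next lemma lowers $|DG|$ on thin
slabs, raises it only slightly elsewhere, and confines a given flux to the slabs.
The room left for $|DG|^2$ is recorded as $e^{-\delta u}$. Consider the compact set
of matrices
\[\Kk=\{A:\ |A|^2\le8n,\ A^TJA=\lambda J\text{ for some }\lambda\in[\tfrac12,2]\}.\]

\begin{lem}\label{reset}
There are $N\in\mathbb N$ and $\delta>0$, independent of $\Lambda$, with the
following property. Let $h\le\Lambda^{-6}$ be slow at scale $w$, let
$s=\Lambda^{-m-1}w$, and let $M\ge7n$. Suppose that:
\begin{itemize}
\item $u\ge0$ is a function and $A$ is a matrix field within $o(1)$ of $\Kk$, with
$|\nabla^ju|+|\nabla^jA|\le C_jw^{-j}$ for $j\ge1$ and $Zu,ZA\in\Ss_w(hw^{-2})$;
\item $(G,\vr)$ is $(s,\Lambda^4h)$-regular, $DG=A+o(1)$, and
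$|DG|^2\le M-(1-o(1))e^{-\delta u}$;
\item $E\in\Nn_w(h)$, and $u\ge N+1$ within distance $C_*w$ of a set carrying $E$.
\end{itemize}
Then there are a contact map $g$ and a function $u'$ such that:
\begin{enumerate}[(a)]
\item $0\le u'\le u+b/5$, $|\nabla u'|\le C/s$ and $|Zu'|\lesssim hw^{-2}$;
\item $(G\circ g,g^*\vr)$ is $(s,\Lambda^4h)$-regular, and
$g^*\vr-\vr\in\Nn_s(\Lambda^4h)$;
\item $|D(G\circ g)|^2\le M-e^{-\delta u'}$;
\item $E=\dv\Xi+\Nn_s(h)$, where $\Xi$ is horizontal, $|\Xi|\lesssim hw$,
$|\dv\Xi|\lesssim h$, and $\Xi$ vanishes outside $\{u'\le u+b/5-1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A\in\Kk$. If the quadratic form $\xi\mapsto A\xi\cdot AJ\xi$ vanishes
identically, then $A^TA$ commutes with $J$. As $(A^TA)J(A^TA)=\lambda^2J$, this
forces $A^TA=\lambda I$, and so $|A|^2\le4n$. Hence, when $|A|^2\geq5n$, the form
is non-zero at two independent unit vectors $\xi,\xi'$. For any two such vectors,
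$\xi^\perp+\xi'^\perp=\R^{2n}$.

A partition of unity near $\Kk$ therefore gives unit vectors $\xi_1,\dots,\xi_N$,
smooth matrices $\Pi_l(A)$, smooth functions $0\le\chi_l(A)\le1$ and a constant
$C_0$ with the following properties. Near $\Kk$ we have $\sum\Pi_l=I$. The range of
$\Pi_l$ is in $\xi_l^\perp$, and $\chi_l=1$ on $\supp\Pi_l$. With
$Q_l(A)=A\xi_l\cdot AJ\xi_l$,
\begin{equation}\label{good}
\chi_l(A)\le C_0Q_l(A)^2\quad\text{if }|A|^2\ge5n .
\end{equation}

Choose a smooth $1$-periodic function $0\le B\le1$, equal to $1$ on some interval,
whose mean $\kappa$ satisfies $2C_0\kappa\sum Q_l^2\le b/10$ near $\Kk$. Let $P$ be
periodic with $P'''=B-\kappa$. A subscript $l$ on a periodic function means that it
is evaluated at $\xi_l\cdot v/s$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$
on $(-\infty,N]$ and to $1$ on $[N+1,\infty)$. With $\theta=e^{-\delta u}$, put
\[\Theta=-C_0\delta\theta s^3\sum_lQ_l(A)P_l\,\xi_l,\qquad
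u'=u+\frac b5-\chi_0(u)\sum_l\chi_l(A)B_l .\]
Then (a) is clear. Apply Lemma \ref{flow} to $p=\dv\Theta$, with $(\beta,h,h_*)$
replaced by $(\delta\theta,\Lambda^4h,h)$. Since $Z\Theta\in\Ss_s(hs)$, we get (b).
We also get
\[Dg=I-C_0\delta\theta\sum_lQ_l\,(B_l-\kappa)J\xi_l\xi_l^T
+O(\delta^2\theta)+o(\theta),\]
with an implied constant independent of $\delta$. As $g$ moves points by $o(w)$,
\begin{align*}
|D(G\circ g)|^2&\le M-\theta-2C_0\delta\theta\sum_lQ_l^2(B_l-\kappa)
+C\delta^2\theta+o(\theta),\\
e^{-\delta u'}&\le\theta-\delta\theta b/5+\delta\theta\sum_l\chi_lB_l
+C\delta^2\theta .
\end{align*}
Fix $\delta$ small. Where $|A|^2\ge5n$, we add these inequalities and obtain (c)
from \eqref{good} and the choice of $\kappa$. Elsewhere
$|D(G\circ g)|^2\le6n\le M-1$, and (c) holds as well.

For (d), take $\Phi$ from Lemma \ref{reg} and put $\Phi_l=\Pi_l(A)\Phi$. These
fields obey the same bounds as $\Phi$, and they annihilate all functions of
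$\xi_l\cdot v$. Choose a smooth periodic $W$ of mean one, supported in $\{B=1\}$,
and a periodic $R$ with $R''=W-1$. Let $\Xi=\sum W_l\Phi_l$. It has the required
support, and $\dv\Xi=\sum W_l\dv\Phi_l$. It remains to show that
$R_l''\dv\Phi_l\in\Nn_s(h)$. Write $\partial=\xi_l\cdot\nabla$ and
$f=\omega(\xi_l,\Phi_l)$, so that $\partial\dv\Phi_l=\dv\partial\Phi_l+Zf$. Then
\[R_l''\dv\Phi_l=\partial\bigl(sR_l'\dv\Phi_l-s^2R_lZf\bigr)
-\dv(sR_l'\,\partial\Phi_l)+Z(s^2R_l\,\partial f),\]
and the claim follows from $\nabla\Phi_l\in\Ss_s(h)$.
\end{proof}

\subsection{An obstruction for layered sets}
This subsection is used only for part (ii), and $\Lambda$ plays no role in it. For a
Delone set $S\subset\R$, let $\Dd_S$ be the set of points of $\HH$ with $x_1\in S$
and all other coordinates in $\Z$. It is a Delone set. Put
\[\Delta(r)=r^{-1}\sup\bigl\{|\#(S\cap I)-|I||:\ I\text{ an interval},\
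|I|\le r\bigr\}.\]
Then $\Delta(r)\ge1/r$, and $\Delta(r')\le2\Delta(r)$ for $r'\ge r$.

The left translates of $\{0\}\times[0,1)^{2n}$ by the points of $\Dd_S$ tile the
hyperplanes $\{x_1\in S\}$. Let $\bar\varphi(x_1)$ be the integral of a function
$\varphi$ over the other variables. Then
\begin{equation}\label{slices}
\Bigl|\sum_{\Dd_S}\varphi-\sum_S\bar\varphi\Bigr|\le\sum_{\text{tiles}}\osc\varphi .
\end{equation}
Let $\varphi$ be a $1$-Lipschitz approximation of the indicator of a ball of radius
$r\geq1$. The right side is $O(r^{2n+1})$, and so is
$\int|\bar\varphi'|\le\int|X_1\varphi|$. Summing by parts we obtain, with $\nu=1$,
\begin{equation}\label{layer}
\disc(r)\le C\Delta(r).
\end{equation}

\begin{prop}\label{obstruction}
Let $n$ be even. Suppose that $\kappa_k\to0$, $s_k\to\infty$ and $r_k\ge1$ satisfy
$\log r_k=o(\log s_k)$ and $\Delta(r_k)\le C\kappa_k$. Suppose also that there is a
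non-constant $R\in L^\infty(\R)$ such that, for all test functions $\varphi$ on
$\R$,
\[\frac1{\kappa_k}\Bigl(\frac1{s_k}\sum_{x\in S}\varphi(x/s_k)-\int\varphi\Bigr)
\longrightarrow\int R\varphi .\]
Then $\Dd_S$ is not rectifiable.
\end{prop}
\begin{proof}
Suppose that there is a bi-Lipschitz bijection from $\Dd_S$ to a lattice. After a
dilation, the lattice has density one. Composing with a measurable nearest point
map, we get a quasi-isometry $F$ of $\HH$, which we write $F=(f,z+g)$. We shall
rescale $F$ and reach a contradiction in the limit.

\emph{Step 1: smoothing.} For $T\ge r^2\geq1$, define coordinatewise
\[F_{r,T}(q)=\int F\bigl(q\,(rv,Tz)\bigr)\phi(v,z)\,dv\,dz .\]
Left translations are affine, so this operation commutes with them in the source
and in the target. It fixes the identity map because $\phi$ is even.

The map $F_{1,1}$ is smooth and at bounded distance from $F$. Let $\bar F$ be
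obtained in the same way from the inverse bijection. The two compositions are at
bounded distance from the identity, so $F_{1,1}$ has degree $\pm1$. For even $n$
the automorphism $(x,y,z)\mapsto(x,-y,-z)$ reverses orientation, so we may assume
that the degree is $1$.

Let $\tilde F$ be a smooth map at bounded distance from $F$, with bounded
differential in the frame $X_j,Y_j,Z$. For a test function $\varphi$, the degree
formula gives
$\int(\varphi\circ\bar F\circ\tilde F)\Jac\tilde F=\int\varphi\circ\bar F$.
Comparing the last integral with a sum over the lattice, we get
\begin{equation}\label{degree}
\Bigl|\int\varphi\Jac\tilde F-\sum_{\Dd_S}\varphi\Bigr|
\le C\|\nabla\varphi\|_\infty\,\mu((\supp\varphi)^+).
\end{equation}

\emph{Step 2: choice of scales.} Let $T(r)$ be the supremum of the $T$ such that
\[d\bigl(F(q\,(0,t)),F(q)(0,t)\bigr)\le r
\quad\text{for all $q$ and all }|t|\le T .\]
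The function $\zeta(r)=r^2/T(r)$ is bounded on some interval $[r_0,\infty)$, with
$r_0\geq1$. Since $\kappa_k\ge c/r_k$, we have $r_k\to\infty$, and there are
positive $c_k\to0$ with $\kappa_k(s_k/r_k)^{c_k}\ge1$. Consider
\[M_k=\sup_{r_0\le r\le s_k}\frac{\zeta(r)}{\kappa_k(s_k/r)^{c_k}} .\]
Along a subsequence, one of two cases occurs.
\begin{itemize}
\item[(A)] $M_k$ is bounded. We put $\ell_k=s_k$, $\zeta_k=\kappa_k$ and $q_k=0$.
\item[(B)] $M_k\to\infty$. We let $\ell_k$ attain at least half the supremum, and
put $\zeta_k=\zeta(\ell_k)$. Then $\ell_k>r_k$ for large $k$, and
$\zeta_k/\kappa_k\to\infty$. We choose $q_k$ and $|t_k|\le2T(\ell_k)$ with
$d(F(q_k(0,t_k)),F(q_k)(0,t_k))>\ell_k$. Along a subsequence, either $\zeta_k\to0$,
or $\zeta_k$ is bounded below and we replace it by $1$.
\end{itemize}
In both cases $\ell_k\zeta_k\to\infty$. We drop the index from $\ell_k$. For
$r_0\le r\le\ell$ put
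\[T_r=r^2/\min\bigl(1,\zeta_k(\ell/r)^{c_k}\bigr),\qquad F_r=F_{r,T_r}.\]
By construction $T_r\le CT(r)$. So, if we translate any point and its image to the
origin, we have for each fixed $K$
\begin{equation}\label{box}
|f|\le C_Kr,\quad|g|\le C_Kr^2\qquad\text{on }\{|v|\le Kr,\ |z|\le KT_r\}.
\end{equation}

Translate $q_k$ and $F(q_k)$ to the origin, and let $\pi_k(v,z)=(\ell v,T_\ell z)$.
In the coordinates given by $\pi_k$, the group law has $\zeta_k\omega$ in place of
$\omega$. So the limit group is $\R^{2n+1}$ or $\HH$, and we put $\alpha_\infty=dz$
or $\alpha$ accordingly. For fixed $\ve\in(0,1]$ we have
$T_{\ve\ell}/T_\ell\to\ve^2$. By \eqref{box}, a subsequence of
$(\ell^{-1}f,\ell^{-2}g)\circ\pi_k$ converges locally uniformly. From Step 4 on,
$(f,g)$ denotes the limit. For $q=(v,z)$ and $q'=(v',z')$ in the limit group, it
satisfies
\begin{equation}\label{limit}
\begin{gathered}
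|f(qq')-f(q)|\le C(|v'|+|z'|^{1/2}),\\
\bigl|g(qq')-g(q)-\tfrac12\omega(f(q),f(qq'))+\tfrac12\omega(v,v')\bigr|
\le C(|v'|^2+|z'|).
\end{gathered}
\end{equation}
The pairs of the maps $F_{\ve\ell}$, rescaled in the same way, converge in
$C^\infty_{\rm loc}$ to the convolutions $(f_\ve,g_\ve)$ of the limit with
$\phi_\ve$ in the limit group.

\emph{Step 3: summing over scales.} To a smooth pair $(f,g)$ associate the forms
\begin{gather*}
\gamma=dg-\tfrac12\omega(f,df)+\tfrac12\omega(v,dv),\qquad\Omega=f^*\omega,\\
\sigma_j=\sum_{i=0}^j\Omega^i\wedge\omega^{j-i},\qquad
\gamma\wedge\sigma_n=\mathsf w\,dz\wedge\omega^n .
\end{gather*}
If $F=(f,z+g)$, then $\gamma=F^*\alpha-\alpha$ and $d\gamma=\omega-\Omega$. Direct
expansion gives
\begin{align}
\gamma\wedge\sigma_n&=(\Jac F-1)\,dz\wedge\omega^n
-d(\alpha\wedge F^*\alpha\wedge\sigma_{n-1}),\label{vol}\\
\omega^n\wedge df&=d(\gamma\wedge\sigma_{n-1}\wedge df).\label{motion}
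\end{align}
Moreover $d(\gamma\wedge\sigma_n)=\omega^{n+1}-\Omega^{n+1}=0$, even if the pair
depends on an extra variable.

Fix a test function $\varphi$. Put $\varphi_k=\varphi\circ\pi_k^{-1}$ and
$V_k=\ell^{2n}T_\ell$, and let $\mathsf w_r$ be associated with $F_r$. Consider the
homotopy $(1-\tau)F_r+\tau F_{2r}$, $0\leq\tau\leq1$. By \eqref{box} and left
invariance, on the vectors $rX_j,rY_j,T_rZ,\partial_\tau$ the forms $df$ and $dv$
are $O(r)$, and $\gamma$ is $O(r^2)$. So, for large $k$, Stokes' theorem gives
\begin{equation}\label{tele}
\Bigl|\int\varphi_k(\mathsf w_{2r}-\mathsf w_r)\Bigr|
\le CV_k\frac{r^2}{T_r}\Bigl(\frac r\ell+\frac{T_r}{T_\ell}\Bigr)
\le CV_k\zeta_k\Bigl(\frac r\ell\Bigr)^{1/2}.
\end{equation}
For $r\in[r_0,2r_0]$, it follows from \eqref{vol}, \eqref{degree} and
\eqref{slices} that
\[\int\varphi_k\mathsf w_r=\sum_{S_k}\bar\varphi_k-\int\varphi_k+O(V_k/\ell),\]
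where $S_k$ is the translate of $S$ determined by $q_k$. Divide by $\zeta_kV_k$. In
case (A), the result tends to $\int R(x_1)\varphi$. In case (B) it is
$O(\Delta(\ell)/\zeta_k)=O(\kappa_k/\zeta_k)$, which tends to $0$; in that case we
redefine $R$ to be $0$. Now sum \eqref{tele} over the dyadic scales below $\ve\ell$
and let $k\to\infty$. The function $\mathsf w_\ve$ associated with $(f_\ve,g_\ve)$
satisfies
\begin{equation}\label{weak}
\Bigl|\int\varphi\,(\mathsf w_\ve-R(x_1))\Bigr|\le C_\varphi\,\ve^{1/2}.
\end{equation}

\emph{Step 4: the limit equations.} Write
$\gamma_\ve=H_\ve\alpha_\infty+\gamma'_\ve$, where $\gamma'_\ve$ involves only
$dv$. Let $\nabla$ refer to the limit group. By \eqref{limit}, the quantities
$H_\ve$, $\nabla f_\ve$, $\ve Zf_\ve$ and $\gamma_\ve'/\ve$ are bounded. We claim
that $\nabla f_\ve\to\nabla f$ and $\gamma'_\ve/\ve\to0$ in $L^1_{\rm loc}$, and
that $\nabla f$ pulls $\omega$ back to a multiple $\lambda\omega$ almost
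everywhere.

If the limit group is $\HH$, then $(f,z+g)$ is Lipschitz. By Pansu's theorem
\cite{Pan}, at almost every point its rescalings converge locally uniformly to a
homomorphism commuting with dilations. Such a homomorphism is linear, so it is
unchanged by the convolution. It multiplies $\alpha$ and $\omega$ by a constant,
and the claim follows.

If the limit group is $\R^{2n+1}$, then \eqref{limit} gives
$\nabla g=\frac12\omega(f,\nabla f)-\frac12\omega(v,\cdot)$ almost everywhere.
Taking the exterior derivative in $v$ shows that $\lambda=1$. Moreover
\[2\gamma'_\ve=\omega(f,\nabla f)*\phi_\ve-\omega(f_\ve,\nabla f_\ve).\]
This is at most $C\ve$ times the mean oscillation of $\nabla f$ at scale $\ve$,
which tends to zero in $L^1_{\rm loc}$. The claim is proved.

Let $H\in L^\infty$ be a weak-$*$ limit of $H_\ve$. In \eqref{motion} and in
$\mathsf w_\ve$, a term containing $\gamma'_\ve$ has at most one factor $Zf_\ve$,
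so it tends to zero. Hence \eqref{weak} and \eqref{motion} give
\begin{equation}\label{eqs}
\begin{gathered}
H(1+\lambda+\dots+\lambda^n)=R(x_1),\\
\omega^n\wedge df=d\bigl(H(1+\lambda+\dots+\lambda^{n-1})\,
\alpha_\infty\wedge\omega^{n-1}\wedge df\bigr).
\end{gathered}
\end{equation}
Only horizontal derivatives of $f$ occur inside the last bracket.

\emph{Step 5: case (B).} Since $n$ is even, $1+\lambda+\dots+\lambda^n$ has no real
zero. So $H=0$, and then $Zf=0$. It follows that $H_\ve=Zg_\ve$, so $Zg=0$ too. But
$(f,g)$ vanishes at the origin and, by the choice of $t_k$, does not vanish on the
whole $z$-axis. This is a contradiction.

\emph{Step 6: case (A).} Here the limit group is abelian, $\lambda=1$, and
$H=R(x_1)/(n+1)$. We first check that
\begin{equation}\label{inj}
|f(v,z)-f(v',z)|\ge c|v-v'| .
\end{equation}
Let $q=\pi_k(v,z)$ and $q'=\pi_k(v',z)$. Choose $t=O(\ell^2)$ so that
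$F(q)^{-1}F(q')(0,t)$ has last coordinate zero. Then $d(F(q),F(q')(0,t))$ is the
Euclidean distance between the $v$-parts of $F(q)$ and $F(q')$. Since
$T(\ve\ell)/\ell^2\to\infty$ for each $\ve$, the point $F(q')(0,t)$ is within
$o(\ell)$ of $F(q'(0,t))$. As $d(q,q'(0,t))\ge\ell|v-v'|$, we get \eqref{inj}.

Write $x,y$ for $x_1,y_1$ and suppress the other horizontal variables. The second
equation in \eqref{eqs} reads
\[\partial_zf+\partial_x(H\partial_yf)-\partial_y(H\partial_xf)=0 .\]
Let $\tilde f$ be obtained by mollifying $f$ in all variables except $x$. The
equation shows that $H\partial_y\tilde f$ is locally Lipschitz in $x$. For any
given $x$, by \eqref{inj}, we can arrange that $\partial_y\tilde f\neq0$ at some
point above it. Hence $H$ is locally Lipschitz, and the equation becomes
$\partial_zf+H'\partial_yf=0$. So $f(x,y,z)=f(x,y-zH'(x),0)$ for almost every $x$.
By \eqref{inj} and \eqref{limit}, for almost all $x,x'$ and all $z$,
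\[c|z|\,|H'(x)-H'(x')|\le|f(x,0,z)-f(x',0,z)|\le C|x-x'| .\]
Thus $H'$ is constant. Being bounded, $H$ is constant, which contradicts the
hypothesis on $R$.
\end{proof}

\section{Proof of the main result}
We start with part (i). Let $\nu$ and $a$ be given by Lemma \ref{count}, and put
$\rho_r=\nu^{-1}\mu_\Dd*\phi_r$.

We go down from a very large scale to a fixed one. Along the way we modify two
contact maps, so that the pullbacks of the smoothed counting measure and of $\mu$
differ by the divergence of a smaller and smaller flux. Where both maps have room
for more distortion, Proposition \ref{block} shortens the flux. Elsewhere, Lemma
\ref{reset} moves it to places with more room. The weight $h$ below allows a larger
flux where there is more room, and this makes the two operations compatible.

Fix $N$ and $\delta$ as in Lemma \ref{reset}, then $\Lambda$ large, and finally an
integer $k_0$, large in terms of $\Lambda$ and $\Dd$. Put
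\[\epsilon=\Lambda^{-m-5},\qquad w_k=\epsilon^{-k},\qquad
M_k=7n+\sum_{l\ge k}e^{-\delta bl}.\]
Let $K>k_0$. For $k=K,K-1,\dots,k_0$ we construct contact maps $G_1,G_2$ and locally
Lipschitz functions $u_1,u_2:\HH\to[0,bk]$. With
\[w=w_k,\quad h=w^{-b}\epsilon^{u_1+u_2},\quad
\vr_1=G_1^*(1+\rho_w-\rho_{w_K}),\quad\vr_2=G_2^*1,\]
they will satisfy the following conditions.
\begin{enumerate}
\item[(H1)] $\vr_1-\vr_2=\dv\Phi+Z\psi$, where $|\vr_1-\vr_2|\le h$,
$|\psi|\le hw^2$, and $|\Phi|\le hw$ in both frames.
\item[(H2)] $|DG_i|^2\le M_k-e^{-\delta u_i}$ in frame $i$.
\item[(H3)] In frame $i$, $w|\nabla DG_i|\le\Lambda^{-2}$ and
$w^2|Z\,DG_i|+w|\nabla\vr_i|+w^2|Z\vr_i|\le h$.
\item[(H4)] $w|\nabla u_i|\le\Lambda^{-2}$ in both frames, and $w^2|Zu_i|\le h$.
\item[(H5)] $|\vr_i-1|\le\sum_{l\ge k}w_l^{-b}$.
\end{enumerate}
For $k=K$ we take $G_i=\mathrm{id}$ and $u_i=0$.

Suppose that the conditions hold for some $k>k_0$. As $k_0$ is large, $M_k\le8n$,
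and $h$, $|\vr_i-1|$ and $|\rho_w-\rho_{w_K}|$ are at most $\Lambda^{-6}$. So
$\Jac G_i$ is close to $1$, and $DG_i\in\Kk$ in frame $i$. By (H4), $h$ is slow at
scale $\Lambda w$ in both frames.

Let $\tilde u_i=u_i*\phi_{\Lambda w}$, computed in the first frame, and let
$A_i=DG_i*\phi_w$, computed in frame $i$. By (H3) and (H4),
$\tilde u_i=u_i+o(1)$ and $A_i=DG_i+o(1)$. They satisfy the derivative bounds
required in Lemma \ref{reset}, in both frames for $\tilde u_i$ and in frame $i$ for
$A_i$. Moreover $w|\nabla\tilde u_i|=o(1)$ in both frames.

Multiply the flux in (H1) by a partition of unity made of fixed smooth functions of
$(\tilde u_1,\tilde u_2)$. This gives $\vr_1-\vr_2=E_0+E_1+E_2$, with each term in
$\Nn_w(h)$ in both frames. Here $E_0$ is carried by $\{\max_i\tilde u_i\le N+3\}$,
and $E_i$ by $\{\tilde u_i\ge N+2\}$ for $i=1,2$.

First, we apply Proposition \ref{block} to $E_0$. We take for $\eta_t$ a smooth
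function of $(\tilde u_1,\tilde u_2)$, equal to $1$ where
$\max_i\tilde u_i\le N+2t+2$ and to $0$ where $\max_i\tilde u_i\ge N+2t+3$. This
changes $DG_i$ by $o(1)$, and only where $e^{-\delta\tilde u_i}$ is bounded below by
a positive constant. So the new pairs satisfy the hypotheses of Lemma \ref{reset},
with $u=\tilde u_i$, $A=A_i$ and $M=M_k$.

Second, we apply that lemma to $E_i$ in frame $i$, for $i=1,2$. Call the resulting
maps, densities and functions $G_i'$, $\vr_i'$ and $u_i'$. Put
\[s=\Lambda^{-m-1}w,\qquad w'=w_{k-1}=\Lambda^{-4}s,\qquad
h'=w'^{-b}\epsilon^{u_1'+u_2'}.\]
In both frames,
\[\vr_1'-\vr_2'=\dv(\Xi_1+\Xi_2)+\Nn_{w'}(\Lambda^{10}h),\qquad
|\Xi_i|\lesssim\Lambda hw,\quad|\dv\Xi_i|\lesssim h .\]
We have $u_i'\le u_i+b/4$ everywhere, and $u_i'\le u_i+b/4-1$ where $\Xi_i\ne0$.
Since $mb\ge22$,
\[h'\ge\epsilon^{-b/2}h\ge\Lambda^{11}h\ \text{ everywhere},\qquad
h'w'\ge\Lambda^{11}hw\ \text{ where }\Xi_1\neq0\text{ or }\Xi_2\ne0 .\]
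For large $\Lambda$, the spare powers of $\Lambda$ absorb the logarithms. Hence
(H1), (H3) and (H4) hold for the primed objects, even with $h'/2$ in place of $h'$.
Also $|\vr_i'-\vr_i|\le w'^{-b}/2$.

Third, we replace $u_i'$ by $\min(u_i',b(k-1))$. This can only increase $h'$, and it
preserves (H4). Since $M_{k-1}=M_k+e^{-\delta b(k-1)}$, Lemma \ref{reset}(c) gives
(H2) at step $k-1$. We now have $h'\ge w'^{-3b}$.

Finally, we must add $G_1'^*(\rho_{w'}-\rho_w)$ to $\vr_1'$. By \eqref{Psi},
\[\rho_{w'}-\rho_w=-\dv\int_{w'}^w(\nu^{-1}\mu_\Dd-1)*\Psi_r\,dr .\]
By Lemma \ref{count}, this flux is $O(w\,w'^{-a})$, and
$|\nabla^j(\rho_{w'}-\rho_w)|\le C_jw'^{-a-j}$. Using \eqref{pull} and the bounds on
$DG_1'$, we see that the new term contributes at most $C(\Lambda)w'^{-4b}$ to each
of the quantities that (H1) and (H3) bound by $h'$, and to $|\vr_1'-1|$. For large
$k_0$ this is less than $w'^{-3b}/2\le h'/2$. The induction is complete.

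Now let $k=k_0$ and $w=w_{k_0}$. By (H2) and (H5), $F_K=G_1\circ G_2^{-1}$ is
bi-Lipschitz, with a constant independent of $K$. By (H1), Lemma \ref{reg} and
\eqref{pull}, the function $F_K^*(1+\rho_w-\rho_{w_K})-1$ is the divergence of a
horizontal field bounded independently of $K$. Precomposing with a left
translation, we may assume that $F_K(0)=0$. A subsequence of $F_K$ then converges
locally uniformly to a bi-Lipschitz homeomorphism $F$ of $\HH$. Since
$\rho_{w_K}\to1$ uniformly, every test function $\varphi$ satisfies
\[\Bigl|\int(\varphi\circ F^{-1})\rho_w\,d\mu-\int\varphi\,d\mu\Bigr|
\le C\int|\nabla\varphi|\,d\mu .\]

Take $\varphi=1_U*\phi$, with $U$ bounded and measurable. The first integral is
$\nu^{-1}$ times a sum, over $q\in\Dd$, of averages of $\varphi\circ F^{-1}$ on
$B(q,w)$. Such an average equals $1_U(F^{-1}(q))$, unless $F^{-1}(q)$ is within a
bounded distance of $\partial U$. Hence
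\[\bigl|\#(F^{-1}(\Dd)\cap U)-\nu\mu(U)\bigr|\le C\mu((\partial U)^+).\]
A lattice of density $\nu$ satisfies the same estimate. By the Laczkovich--Whyte
criterion, the Delone set $F^{-1}(\Dd)$ is a bounded displacement of that lattice.
A bounded displacement between Delone sets is bi-Lipschitz, so $\Dd$ is
rectifiable. This proves part (i).

For part (ii), the hypothesis on $\varpi$ lets us choose $s_0=1$ and
$s_k\ge(2s_{k-1})^k$ with $\kappa_k:=\varpi(s_k)\ge s_k^{-1/k}$. Let $\chi\ne0$ be
smooth and supported in $(1,2)$, with $|\chi'|\le\frac12$. Put
\[\xi(x)=\sum_{k\geq1}\kappa_ks_k\,\chi(x/s_k),\qquad S=\{x:\ x+\xi(x)\in\Z\}.\]
The terms of the sum have disjoint supports, so $S$ is a Delone set. Up to an error
of $1$, the discrepancy of $S$ on an interval is the increment of $\xi$. Using the
two monotonicity assumptions, we get
\[r\Delta(r)\le1+C\sup_k\kappa_k\min(r,s_k)\le Cr\varpi(r).\]
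So $\disc(r)=O(\varpi(r))$ for $\Dd_S$, by \eqref{layer}. For
$r_k=s_{k-1}/\kappa_k\le s_k^{2/k}$, the first inequality gives
$\Delta(r_k)\le C\kappa_k$. Finally, $\kappa_ks_k\to\infty$, and
$\xi(s_kx)/(\kappa_ks_k)\to\chi(x)$ locally uniformly. Thus Proposition
\ref{obstruction} applies with $R=\chi'$, and $\Dd_S$ is not rectifiable. This
proves part (ii). \qed

\section{Examples}
\subsection{Substitution sets}
Theorem \ref{main} applies to sets that are not bounded displacements of any
lattice. Consider the substitution $1\mapsto11112$, $2\mapsto12222$. Its matrix is
\[\begin{pmatrix}4&1\\1&4\end{pmatrix},\]
with eigenvalues $5$ and $3$. Take a bi-infinite word in its subshift, replace the
letters by intervals of lengths $2/3$ and $4/3$, and let $S$ be the set of their
endpoints.

A word of level $k$ has $5^k$ letters and length $5^k\pm3^{k-1}$. Every finite
subword is a concatenation of at most eight words of each level. So $r\Delta(r)$ has
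the order of $r^{\log3/\log5}$. By \eqref{layer} and part (i), $\Dd_S$ is
rectifiable in every $\HH^n$. On the other hand, $r\Delta(r)$ is unbounded. So the
boxes $I\times[0,t]^{2n-1}\times[0,t^3]$, with $t\to\infty$, violate the
Laczkovich--Whyte criterion.

\subsection{Cut-and-project sets}
For $\tau$ irrational and $0<\ell<1$, let
\[S=\{\ell j:\ j\in\Z,\ \{j\tau\}<\ell\},\]
where $\{\cdot\}$ is the fractional part. The set $\Dd_S$ is a cut-and-project set
whose window is an interval. If $\tau$ is not a Liouville number, then
$\Delta(r)=O(r^{-a})$ for some $a>0$, by the Erd\H os--Tur\'an inequality
\cite[Chapter 2]{KN}. So $\Dd_S$ is rectifiable for all $\ell$ and $n$.

Now let $\tau$ be a Liouville number. Choose reduced fractions $p_k/q_k$, with $q_k$
increasing, such that the numbers $\theta_k=q_k\tau-p_k$ have constant sign and
$|\theta_k|\le q_k^{-k}$. For almost every $\ell$ the sequence $q_k\ell$ is
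equidistributed modulo one \cite[Chapter 1]{KN}, so along a subsequence
$\{q_k\ell\}\to\frac12$.

Consider $q_k$ consecutive integers starting at $j$. Modulo one, their multiples of
$\tau$ are within $|\theta_k|$ of the points $j\tau+i/q_k$, $0\le i<q_k$. So the
number of them that fall in $[0,\ell)$ is $q_k\ell+O(1)$. Unless $j\theta_k$ is
within $q_k|\theta_k|$ of $0$ or of $q_k\ell$ modulo one, this number is exactly
$\lfloor q_k\ell\rfloor+1$ if $\{j\theta_k\}<\{q_k\ell\}$, and
$\lfloor q_k\ell\rfloor$ otherwise. Hence the hypotheses of Proposition
\ref{obstruction} on $S$ hold with $\kappa_k=1/q_k$, $r_k=q_k^2$,
$s_k=\ell/|\theta_k|$, and $R$ a square wave.

We conclude that, for even $n$, every irrational $\tau$ and almost every $\ell$,
\[\Dd_S\text{ is rectifiable}\iff\tau\text{ is not a Liouville number}.\]
This contrasts with the Euclidean plane, where cut-and-project sets with interval
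windows are always rectifiable \cite{Hay}. Note also that the projection
$S\times\Z^{2n-1}$ of $\Dd_S$ is rectifiable in $\R^{2n}$ for every $S$. So
rectifiability of a set $\Dd\subset\R^{2n}$ does not imply that of
$\Dd\times\Z\subset\HH^n$.

\end{document}
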